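\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rmi}{\mathrm i}
\newcommand{\ra}{\rightarrow}
\newcommand{\wh}{\widehat}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Periodic motions of point vortices]
{On periodic motions of point vortices on surfaces of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that finitely many point vortices of the same sign on a closed
oriented Riemannian surface of positive genus, coupled to the harmonic part
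of the flow, admit a periodic motion for almost every value of the energy
above its minimum. The metric, the number of vortices and the sizes of their
strengths are arbitrary. If the genus is at least two, the phase space with
the collisions filled in splits off a symplectic plane, and the vortices can
be required to move along contractible loops.
\end{abstract}

\maketitle


\section{Introduction\label{sec:intro}}

Let $\Sigma$ be a closed connected oriented Riemannian surface of genus
$g\geq1$ with area form $\mu$. We denote by $\HH$ the $2g$-dimensional space
of harmonic $1$-forms, equipped with the $L^2$-norm. On $\Sigma$ we place
$N\geq1$ point vortices at distinct positions $z_1,\ldots,z_N$, with
strengths $\Gamma_1,\ldots,\Gamma_N$ of the same sign. After rescaling
lengths and time, and reversing time if necessary, we may assume
\[
\int_\Sigma\mu=1,\qquad \Gamma_j>0,\qquad \Gamma_1+\ldots+\Gamma_N=1.
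\]
Let $G$ be the Green function, so that $G(\,\cdot\,,z)$ has mean zero and
satisfies $-\Delta G(\,\cdot\,,z)=\delta_z-1$. The Robin function
\[
R(z)=\lim_{z'\ra z}\Big(G(z',z)+\tfrac{1}{2\pi}\log\dist(z',z)\Big)
\]
is smooth. The velocity of the fluid is dual to the $1$-form
$\eta-*\rmd\sum_j\Gamma_jG(\,\cdot\,,z_j)$ for some $\eta\in\HH$, and its
renormalised kinetic energy is
\[
H(z,\eta)=\sum_{j<k}\Gamma_j\Gamma_k\,G(z_j,z_k)
+\frac12\sum_j\Gamma_j^2R(z_j)+\frac12\|\eta\|^2 .
\]
The positions and the harmonic part evolve according to
\begin{align}
\Gamma_j\,i_{\dot z_j}\mu
&=\rmd_{z_j}H+\Gamma_j\,(*\eta)_{z_j},
&&j=1,\ldots,N,\label{eq:z}\\
\int_\Sigma\dot\eta\wedge a
&=\sum_j\Gamma_j\,a(\dot z_j)-\int_\Sigma\eta\wedge*a,
&&a\in\HH,\label{eq:eta}
\end{align}
see Gustafsson \cite{gus22} and Grotta-Ragazzo, Gustafsson and Koiller
\cite{ggk24}. We refer to \eqref{eq:z}, \eqref{eq:eta} as the
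{\bf vortex system}. Since $G$ tends to $+\infty$ along the diagonal, the
function $H$ is proper and bounded from below. It takes all values in
$[\min H,\infty)$.

\begin{thm}
\label{thm:main}
 For almost every $E>\min H$ the vortex system has a non-constant periodic
 solution of energy $E$. If $g\geq2$, the solution can be chosen such that
 each of the loops $z_1,\ldots,z_N$ is contractible in $\Sigma$.
\end{thm}

The last assertion fails for $g=1$. On a flat torus $\eta$ is constant in
time, and a single vortex travels along a straight line.

The vortex system is Hamiltonian. To write down its symplectic form we
introduce two pieces of notation. For a differential form $c$ on $\Sigma$ we
set
\[
\wh c=\sum_j\Gamma_j\,\pi_j^*c ,
\]
where $\pi_j\co\Sigma^N\ra\Sigma$ are the projections. For a $1$-form
$\tau=(\tau_1,\ldots,\tau_m)$ with values in $\C^m$ we set
\[
Q(\tau)=\sum_k\re\tau_k\wedge\im\tau_k
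=\frac{\rmi}{2}\sum_k\tau_k\wedge\overline{\tau}_k .
\]
Choose an orthonormal basis of $\HH$ of the form
$a_1,*a_1,\ldots,a_g,*a_g$ and put $\varphi_k=a_k+\rmi*a_k$. The coordinates
$w_k=\int_\Sigma\eta\wedge\varphi_k$ identify $\HH$ with $\C^g$. We call
\[
M=\Sigma^N\times\C^g,\qquad
\Omega=\wh\mu-Q\big(\rmd w-\wh\varphi\,\big),
\]
the {\bf vortex phase space}. The vortex system is the Hamiltonian system of
$H$ on the complement of the collision set in $(M,\Omega)$, see
Section~\ref{sec:exchange}.

The work of Hofer-Zehnder \cite{hz94} and Struwe \cite{str90}, refined by
Macarini-Schlenk \cite{msch05}, yields periodic orbits on almost all levels
near a compact regular level as soon as this level has a neighbourhood of
finite Hofer-Zehnder capacity. Accordingly, we deduce
Theorem~\ref{thm:main} from a statement in which $H$ does not appear:

\begin{thm}
\label{thm:split}
 If $g\geq2$, then $(M,\Omega)$ is symplectomorphic to the product of
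 $\big(\Sigma^N\times\C^{g-1},\Omega'\big)$ with the standard plane $\R^2$,
 where $\Omega'$ is a symplectic form invariant under the translations of
 $\C^{g-1}$. If $g=1$, then $(M,\Omega)$ is symplectomorphic to the product
 of a linear symplectic torus $T^{2N-2}$ with $T^*T^2$. In either case the
 Hofer-Zehnder capacity is finite on all bounded open subsets of $M$.
\end{thm}

Point vortices go back to Helmholtz and Kirchhoff. Periodic solutions in
planar domains were constructed by perturbation and continuation methods by
Bartsch-Dai \cite{bd16} and Bartsch-Gebhard \cite{bg17}. Global symplectic
and variational methods were applied by Wang, first in the plane
\cite{wan19} and then on the $2$-sphere with an arbitrary metric
\cite{wan21}. The latter paper is the closest predecessor of ours. On the
sphere $\HH$ vanishes, and the analogue of Theorem~\ref{thm:main} is a
consequence of Lu's theorem \cite{lu06} that products of spheres have finite
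Hofer-Zehnder capacity. That theorem rests on holomorphic spheres.

Vortices on closed surfaces of arbitrary genus were studied by
Boatto-Koiller \cite{bk15} in a truncated model, which consists of
\eqref{eq:z} with $\eta$ set to zero. In general, however, the Euler equation
does not preserve the condition $\eta=0$. Pairing the Euler equation with
harmonic forms leads to \eqref{eq:eta}, and this is how the coupled system
and its Hamiltonian structure arise in \cite{gus22,ggk24}. The numerical
experiments in \cite{ggk24} indicate chaotic motion already for one vortex on
a non-flat torus.

In positive genus there are no holomorphic spheres to work with. Almost
existence can fail on aspherical manifolds, as Zehnder's example
\cite{zeh87} shows, and finiteness of the capacity is listed as an open
problem even for the co-disc bundle of an orientable hyperbolic surface, see
Bimmermann's contribution to \cite{open26}. To our knowledge the existence of
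periodic vortex motions of prescribed energy was open for a general metric on
every surface of positive genus. Together with the spherical case,
Theorem~\ref{thm:main} settles the almost existence problem for vortices of
one sign on all closed oriented surfaces. We make no claim about the
exceptional energies, about strengths of both signs, or about the truncated
model.

The proof of Theorem~\ref{thm:split} runs as follows. The phase space is a
flat symplectic bundle over $\Sigma^N$ whose holonomy consists of
translations. By Moser's method \cite{mos65} one may change the holonomy,
provided that the symplectic class of the base is changed in return. Linear
instances of such an exchange are the splitting of magnetic cotangent bundles
of tori by Ginzburg-Kerman \cite{gk99} and an embedding trick of Polterovich,
see Guth \cite{gut08}. Removing the holonomy from one factor $\C$ costs
exactly as much as the base can afford: the class ends up on the boundary of
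the K\"ahler cone. For $g\geq2$ we simultaneously increase the holonomy in
the other factors. For a suitable complex structure on $\Sigma$, which
depends on the strengths, the criterion of Demailly-P\u aun \cite{dp04} shows
that the class then stays K\"ahler.


\section{The exchange lemma\label{sec:exchange}}

Let $(B,\beta)$ be a closed symplectic manifold and $\tau$ a closed $1$-form
on $B$ with values in $\C^g$. On $B\times\C^g$ we consider the closed
$2$-form
\[
\Omega(\beta,\tau)=\beta-Q(\rmd w-\tau).
\]
The {\bf horizontal} distribution $\ker(\rmd w-\tau)$ and the {\bf vertical}
distribution tangent to $\C^g$ are complementary, and they are orthogonal
with respect to $\Omega(\beta,\tau)$. The form restricts to $\beta$ on the
first and to $-Q(\rmd w)$ on the second. Hence it is symplectic. Writing
$w_k=x_k+\rmi y_k$ and expanding gives
\begin{equation}
\label{eq:expand}
\Omega(\beta,\tau)=\big(\beta-Q(\tau)\big)-Q(\rmd w)
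+\rmd\sum_k\big(x_k\im\tau_k-y_k\re\tau_k\big).
\end{equation}
The form on the vortex phase space is $\Omega=\Omega(\wh\mu,\wh\varphi)$.

Let us check that the vector field $X$ of the vortex system satisfies
$i_X\Omega=\rmd H$. With $b_k=*a_k$ we have
\[
\eta=\sum_k(y_ka_k-x_kb_k),\qquad
*\eta=\sum_k(x_ka_k+y_kb_k),\qquad
\|\eta\|=|w|.
\]
Equation \eqref{eq:eta} says that $(\rmd x_k-\wh a_k)(X)=-y_k$ and
$(\rmd y_k-\wh b_k)(X)=x_k$. Therefore
\begin{align*}
i_X\Omega
&=i_{\dot z}\wh\mu
+\sum_k\Big(y_k\,(\rmd y_k-\wh b_k)+x_k\,(\rmd x_k-\wh a_k)\Big)\\
&=i_{\dot z}\wh\mu-\wh{*\eta}+\tfrac12\,\rmd|w|^2 ,
\end{align*}
and this equals $\rmd H$ by \eqref{eq:z}.

\begin{lem}
\label{lem:exchange}
 Let $(\beta_t,\tau_t)$ be a smooth path of pairs as above, parametrised by
 a compact interval. If the cohomology class of $\beta_t-Q(\tau_t)$ does not
 depend on $t$, then the forms $\Omega_t=\Omega(\beta_t,\tau_t)$ on
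 $B\times\C^g$ are pairwise symplectomorphic.
\end{lem}

\begin{proof}
 Hodge theory provides a smooth family of $1$-forms $\sigma_t$ on $B$ with
 $\rmd\sigma_t=\partial_t\big(\beta_t-Q(\tau_t)\big)$. By \eqref{eq:expand}
 we have $\partial_t\Omega_t=\rmd\lambda_t$ for
 \[
 \lambda_t=\sigma_t+\sum_k
 \big(x_k\im\partial_t\tau_{t,k}-y_k\re\partial_t\tau_{t,k}\big).
 \]
 Define $Y_t$ by $i_{Y_t}\Omega_t=-\lambda_t$. By Moser's argument it is
 enough to show that the flow of $Y_t$ exists on the whole parameter
 interval, in both directions of time.

 The form $\lambda_t$ vanishes on vertical vectors, so $Y_t$ is horizontal.
 If $Z_t$ denotes the component of $Y_t$ tangent to $B$, we obtain
 \[
 i_{Z_t}\beta_t=-\lambda_t,\qquad \rmd w(Y_t)=\tau_t(Z_t).
 \]
 In the first equation $\lambda_t$ is regarded as a $1$-form on $B$ that
 depends affinely on $w$. As $B$ is compact, there is a constant $C$ with
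 $|\rmd w(Y_t)|\leq C(1+|w|)$. By Gronwall's inequality no trajectory
 escapes to infinity in finite time.
\end{proof}

The forms $\varphi_k$ are holomorphic for the conformal structure of the
metric. The next lemma allows us to use any other complex structure instead.
We call a basis $\psi=(\psi_1,\ldots,\psi_g)$ of the holomorphic $1$-forms on
a Riemann surface {\bf unitary} if
$\frac{\rmi}{2}\int\psi_k\wedge\overline{\psi}_l=\delta_{kl}$.

\begin{lem}
\label{lem:basis}
 Let $\psi$ be a unitary basis for some complex structure on $\Sigma$ that
 induces the given orientation. Then $\Omega$ is symplectomorphic to
 $\Omega(\wh\mu,\wh\psi)$.
\end{lem}

\begin{proof}
 Unitarity and $\psi_k\wedge\psi_l=0$ imply that the classes of $\re\psi_k$,
 $\im\psi_k$ form a symplectic basis of $H^1(\Sigma;\R)$ with respect to the
 intersection form. The same is true of $a_k$, $b_k$. Hence
 $\psi=L\varphi+\rmd f$ for a smooth map $f\co\Sigma\ra\C^g$ and a real
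 linear automorphism $L$ of $\C^g$ that preserves $Q(\rmd w)$. The
 diffeomorphism
 \[
 (z,w)\longmapsto\big(z,Lw+\wh f(z)\big)
 \]
 of $M$ pulls $\rmd w-\wh\psi$ back to $L(\rmd w-\wh\varphi)$. Thus it pulls
 $\Omega(\wh\mu,\wh\psi)$ back to $\Omega$.
\end{proof}


\section{The positivity lemma\label{sec:positivity}}

In this section $g\geq2$. Choose positive numbers $h_1,\ldots,h_g$ with
\begin{equation}
\label{eq:heights}
h_1+\ldots+h_g=1,\qquad h_1<\min_j\Gamma_j .
\end{equation}
We use the standard slit construction of translation surfaces. Cut each of
the tori $T_l=\C/(\Z+\rmi h_l\Z)$, $l=1,\ldots,g$, along the image of the
segment $[0,\frac12]$. Glue the upper bank of the slit in $T_l$ to the lower
bank of the slit in $T_{l+1}$ by translation, counting indices modulo $g$.
The result is a closed connected Riemann surface. The differential
$\rmd\zeta$ of the coordinate of $\C$ extends to a holomorphic $1$-form
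$\psi_1$ on it, with a zero of order $g-1$ at each of the two ends of the
slit and no other zeros. So the genus is $g$, and we identify this surface
with $\Sigma$ by an orientation preserving diffeomorphism. From now on
$\Sigma$ carries this complex structure. By \eqref{eq:heights} we have
$\int_\Sigma Q(\psi_1)=1$, so that $\psi_1$ can be completed to a unitary
basis $\psi=(\psi_1,\ldots,\psi_g)$.

Let $S\subset\Sigma$ be the union of the images of the real axes. This is a
closed nowhere dense set containing the zeros of $\psi_1$. Its complement is
the disjoint union of the cylinders
\[
C_l=\R/\Z\times(0,h_l),\qquad l=1,\ldots,g.
\]
Denote by $c_l\in H_1(\Sigma;\R)$ the class of a horizontal circle in $C_l$.
The vertical circle $\{\re\zeta=\frac34\}$ in $T_l$ misses the slit. It
crosses $C_l$ once and avoids the other cylinders. Hence $c_1,\ldots,c_g$ are
linearly independent.

\begin{lem}
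\label{lem:positivity}
 The class
 \[
 \mathfrak c=\Big[\,\wh\mu-Q(\wh\psi_1)+\sum_{k\geq2}Q(\wh\psi_k)\Big]
 \in H^2(\Sigma^N;\R)
 \]
 contains a K\"ahler form.
\end{lem}

\begin{proof}
 The theorem of Demailly-P\u aun \cite[Theorem~0.1]{dp04} states that the
 K\"ahler cone of a compact K\"ahler manifold is a connected component of the
 set $\mathcal P$ of real $(1,1)$-classes $\mathfrak a$ such that
 $\int_Y\mathfrak a^{\dim Y}>0$ for all irreducible analytic subsets $Y$ of
 positive dimension.

 The forms $\mu$ and $Q(\psi_1)$ are cohomologous. Therefore $\mathfrak c$ is
 represented by the $(1,1)$-form
 \[
 \kappa=\sum_j\Gamma_j\,\pi_j^*Q(\psi_1)-Q(\wh\psi_1)
 +\sum_{k\geq2}Q(\wh\psi_k).
 \]
 Because the $\Gamma_j$ sum up to $1$, a tangent vector
 $v=(v_1,\ldots,v_N)$ satisfies
 \begin{equation}
 \label{eq:variance}
 \kappa(v,\rmi v)=\sum_j\Gamma_j\,\big|\psi_1(v_j)-\wh\psi_1(v)\big|^2
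 +\sum_{k\geq2}\big|\wh\psi_k(v)\big|^2 .
 \end{equation}
 In particular $\kappa$ is semi-positive. The form $\wh\mu$ is K\"ahler, so
 $\mathfrak c+s[\wh\mu]$ is a K\"ahler class for every $s>0$. It remains to
 prove that $\mathfrak c\in\mathcal P$.

 Suppose not. Then $\int_Y\kappa^d=0$ for an irreducible analytic subset $Y$
 of dimension $d\geq1$. By semi-positivity $\kappa^d$ vanishes identically on
 the regular part of $Y$. So at each regular point $Y$ has a tangent vector
 $v\neq0$ with $\kappa(v,\rmi v)=0$. By \eqref{eq:variance} this means
 \begin{equation}
 \label{eq:kernel}
 \psi_1(v_1)=\ldots=\psi_1(v_N),\qquad
 \wh\psi_k(v)=0\quad\text{for }k\geq2.
 \end{equation}

 The regular part of $Y$ is a connected complex manifold, on which each
 $\pi_j$ is either constant or open. Let $Y'$ be the set of regular points
 $z$ such that $z_j\notin S$ for all those $j$ for which $\pi_j$ is
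 non-constant on $Y$. This set is open and dense in the regular part. Let
 $z\in Y'$, and let $v\neq0$ be tangent to $Y$ at $z$ and satisfy
 \eqref{eq:kernel}. The common value of the $\psi_1(v_j)$ is not zero. For
 otherwise every $v_j$ would vanish, either because $\pi_j$ is constant on
 $Y$, or because $\psi_1$ has no zero at $z_j$. Hence all $v_j$ are non-zero,
 no $\pi_j$ is constant on $Y$, and $Y'\subset(\Sigma\setminus S)^N$.
 Moreover, $v$ is a complex multiple of $\xi(z)$, where $\xi$ is the vector
 field on $(\Sigma\setminus S)^N$ defined by
 \[
 \psi_1(\xi_1)=\ldots=\psi_1(\xi_N)=1 .
 \]
 We conclude that $\xi$ is tangent to $Y'$, and that $\wh\psi_k(\xi)=0$ on
 $Y'$ for all $k\geq2$.

 Consider the flow line $z(t)$, $t\in\R$, of $\xi$ through a point of $Y'$.
 Each component $z_j(t)$ runs with unit speed along a horizontal circle in
 one of the cylinders, so $z(t)$ is real analytic and $1$-periodic. For
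 $k\geq2$ the function $\wh\psi_k(\dot z(t))$ vanishes for small $t$, and by
 analyticity for all $t$. Let $m_l$ be the sum of the $\Gamma_j$ over those
 $j$ for which $z_j(0)\in C_l$. Integration over one period gives
 \[
 \sum_lm_l\int_{c_l}\psi_k=\delta_{1k},\qquad k=1,\ldots,g.
 \]
 On the other hand, Fubini's theorem on the cylinders and unitarity yield
 \[
 \sum_lh_l\int_{c_l}\psi_k=\int_\Sigma\psi_k\wedge\im\psi_1
 =\frac{\rmi}{2}\int_\Sigma\psi_k\wedge\overline{\psi}_1=\delta_{1k}.
 \]
 Thus all holomorphic $1$-forms vanish on the real class
 $\sum_l(m_l-h_l)\,c_l$. Their real and imaginary parts span
 $H^1(\Sigma;\R)$, so this class is zero. Linear independence of the $c_l$
 implies $m_1=h_1$. But $m_1$ is either zero or at least $\min_j\Gamma_j$,
 which contradicts \eqref{eq:heights}.
\end{proof}

\begin{rem}
 The terms with $k\geq2$ cannot be omitted. Indeed, $\wh\mu$ and $\wh\psi_1$
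 restrict to $\mu$ and $\psi_1$ on the curve $\{z_1=\ldots=z_N\}$, so that
 $\wh\mu-Q(\wh\psi_1)$ integrates to zero over this curve. This is the reason
 why the torus has to be treated separately.
\end{rem}


\section{Splitting and capacity bounds\label{sec:capacity}}

We rely on the following known facts. Let $P$ be a closed symplectic manifold
with $\pi_2(P)=0$, and let $U\subset P\times\R^2$ be open and relatively
compact.
\begin{enumerate}
 \item[(i)] The Hofer-Zehnder capacity of $U$ is finite. This remains true if
 only those orbits are counted that are contractible in $P\times\R^2$.
 \item[(ii)] Let $F\co U\ra\R$ be smooth, and let $I\subset F(U)$ be an open
 interval of regular values such that $F\co F^{-1}(I)\ra I$ is proper. Then
 for almost every $E\in I$ the level $\{F=E\}$ carries a periodic orbit that
 is contractible in $P\times\R^2$.
\end{enumerate}
These results originate in the paper of Floer-Hofer-Viterbo \cite{fhv90}. In
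the stated form (i) follows from the energy-capacity inequality, since $U$ is
displaced by a translation of $\R^2$, and (ii) follows from (i). See Schlenk
\cite{sch06} and Macarini-Schlenk \cite{msch05}.

\begin{proof}[Proof of Theorem~\ref{thm:split} for $g\geq2$]
 By Lemma~\ref{lem:basis} we may replace $\Omega$ with
 $\Omega(\wh\mu,\wh\psi)$, where $\psi$ is the basis from
 Section~\ref{sec:positivity}. Let $\beta'$ be a K\"ahler form in the class
 $\mathfrak c$, as provided by Lemma~\ref{lem:positivity}. Write
 $\psi'=(\psi_2,\ldots,\psi_g)$, and for $t\in[0,\pi/2]$ set
 \[
 \beta_t=(\cos^2t)\,\wh\mu+(\sin^2t)\,\beta',\qquad
 \tau_t=\Big((\cos t)\,\wh\psi_1,\ \sqrt{1+\sin^2t}\;\wh\psi'\Big).
 \]
 Each $\beta_t$ is a K\"ahler form. With $\theta_1=[Q(\wh\psi_1)]$ and
 $\theta'=[Q(\wh\psi')]$ we compute
 \begin{align*}
 \big[\beta_t-Q(\tau_t)\big]
 &=[\wh\mu]+(\sin^2t)\,(\theta'-\theta_1)
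 -(\cos^2t)\,\theta_1-(1+\sin^2t)\,\theta'\\
 &=[\wh\mu]-\theta_1-\theta' .
 \end{align*}
 By Lemma~\ref{lem:exchange} the form $\Omega(\wh\mu,\wh\psi)$, which belongs
 to $t=0$, is symplectomorphic to the one that belongs to $t=\pi/2$. The
 latter equals
 \[
 \Omega'+\rmd y_1\wedge\rmd x_1,\qquad
 \Omega'=\beta'-Q\big(\rmd w'-\sqrt2\,\wh\psi'\big),
 \]
 where $w'=(w_2,\ldots,w_g)$. This is the required splitting.

 For any lattice $\Lambda\subset\C^{g-1}$ the form $\Omega'$ descends to the
 closed aspherical manifold $P=\Sigma^N\times(\C^{g-1}/\Lambda)$. In this way
 we get a symplectic covering map
 \begin{equation}
 \label{eq:cover}
 (M,\Omega)\longrightarrow P\times\R^2 .
 \end{equation}
 It is injective on a given bounded open subset of $M$ if all non-zero
 vectors of $\Lambda$ are long enough. By (i) this subset has finite
 capacity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split} for $g=1$]
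 Identify $\Sigma$ with $\C/(\Z+\rmi\Z)$ as an oriented surface. Then
 $\psi=\rmd\zeta$ is a unitary basis. We apply Lemma~\ref{lem:basis}, and
 then Lemma~\ref{lem:exchange} to the linear path between the cohomologous
 area forms $\mu$ and $Q(\rmd\zeta)$, keeping $\tau=\wh\psi$ fixed. So we may
 assume that $\Omega=\Omega(\wh\mu,\wh\psi)$ and $\mu=Q(\rmd\zeta)$.

 On $\Sigma^N=T^2\times T^{2N-2}$ we use the coordinates
 $q_1+\rmi q_2=\zeta_1$ and $u_j=\zeta_j-\zeta_1$ for $j\geq2$. Then
 \[
 \wh\psi=\rmd q_1+\rmi\,\rmd q_2+\ell,\qquad
 \ell=\sum_{j\geq2}\Gamma_j\,\rmd u_j .
 \]
 The form $\kappa=\wh\mu-Q(\wh\psi)$ has constant coefficients. As in
 \eqref{eq:variance} it is semi-positive, and its kernel is spanned by
 $\partial_{q_1}$ and $\partial_{q_2}$. Hence it is the pull back of a linear
 symplectic form on $T^{2N-2}$. By \eqref{eq:expand}, $\Omega$ is the member
 $s=1$ of the family
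 \[
 \Omega_s=\kappa+\rmd x\wedge(\rmd q_2+s\im\ell)
 +(\rmd q_1+s\re\ell-\rmd x)\wedge\rmd y,\qquad s\in[0,1].
 \]
 The four $1$-forms that appear here, together with the real and imaginary
 parts of the $\rmd u_j$, constitute a coframe. So all $\Omega_s$ are
 symplectic. We have $\partial_s\Omega_s=\rmd\lambda$ with
 $\lambda=x\im\ell-y\re\ell$. Since $\lambda$ vanishes on $\partial_{q_1}$
 and $\partial_{q_2}$, and since
 \[
 i_{\partial_{q_1}}\Omega_s=\rmd y,\qquad
 i_{\partial_{q_2}}\Omega_s=-\rmd x,
 \]
 the Moser vector field is tangent to the compact fibres of $(x,y)$. Thus its
 flow exists for all $s$, and $\Omega$ is symplectomorphic to
 \[
 \Omega_0=\kappa+\rmd x\wedge\rmd q_2+\rmd(q_1-x)\wedge\rmd y .
 \]
 This is the split form on $T^{2N-2}\times T^*S^1\times T^*S^1$.

 A bounded annulus in $T^*S^1$ embeds symplectically into a $2$-torus of
 large area, and also into $\R^2$. Hence every bounded open subset of $M$
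 embeds symplectically, with relatively compact image, into $P\times\R^2$
 for $P=T^{2N-2}\times T^2$. Again (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Since $H$ is proper, its critical values form a closed set, which has
 measure zero by Sard's theorem. The regular values in $(\min H,\infty)$ are
 therefore covered by countably many bounded open intervals $I$ of regular
 values. For each of them $H^{-1}(I)$ is a bounded open subset of $M$ that
 avoids the collision set. We embed it into $P\times\R^2$ as in the two
 preceding proofs. By (ii) there is a periodic orbit on $\{H=E\}$ for almost
 every $E\in I$. It is non-constant because $E$ is a regular value.

 If $g\geq2$, the image of this orbit under the covering map \eqref{eq:cover}
 is contractible. Hence the orbit is contractible in
 $M=\Sigma^N\times\C^g$, and each of its projections to $\Sigma$ is
 contractible as well.
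\end{proof}

\begin{rem}
 Apart from smoothness, the only property of $H$ that we used is properness.
 In particular, the conclusion of Theorem~\ref{thm:main} persists for the
 Hamiltonian system obtained by adding any smooth function on $\Sigma^N$ to
 $H$.
\end{rem}


\begin{thebibliography}{99}

\bibitem{open26}
B.~Albach et al.,
Open problems in billiards and quantitative symplectic geometry,
arXiv:2602.12896.

\bibitem{bd16}
T.~Bartsch and Q.~Dai,
Periodic solutions of the $N$-vortex Hamiltonian system in planar domains,
\textit{J. Differential Equations} \textbf{260} (2016), 2275--2295.

\bibitem{bg17}
T.~Bartsch and B.~Gebhard,
Global continua of periodic solutions of singular first-order Hamiltonian
systems of $N$-vortex type,
\textit{Math. Ann.} \textbf{369} (2017), 627--651.

\bibitem{bk15}
S.~Boatto and J.~Koiller,
Vortices on closed surfaces,
in: \textit{Geometry, Mechanics, and Dynamics},
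Fields Inst. Commun. \textbf{73}, Springer (2015), 185--237.

\bibitem{dp04}
J.-P.~Demailly and M.~P\u aun,
Numerical characterization of the K\"ahler cone of a compact K\"ahler
manifold,
\textit{Ann. of Math. (2)} \textbf{159} (2004), 1247--1274.

\bibitem{fhv90}
A.~Floer, H.~Hofer and C.~Viterbo,
The Weinstein conjecture in $P\times\C^l$,
\textit{Math. Z.} \textbf{203} (1990), 469--482.

\bibitem{gk99}
V.~L.~Ginzburg and E.~Kerman,
Periodic orbits in magnetic fields in dimensions greater than two,
in: \textit{Geometry and Topology in Dynamics},
Contemp. Math. \textbf{246}, Amer. Math. Soc. (1999), 113--121.

\bibitem{ggk24}
C.~Grotta-Ragazzo, B.~Gustafsson and J.~Koiller,
On the interplay between vortices and harmonic flows: Hodge decomposition of
Euler's equations in 2d,
\textit{Regul. Chaotic Dyn.} \textbf{29} (2024), 241--303.

\bibitem{gus22}
B.~Gustafsson,
Vortex pairs and dipoles on closed surfaces,
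\textit{J. Nonlinear Sci.} \textbf{32} (2022), Paper No.~62.

\bibitem{gut08}
L.~Guth,
Symplectic embeddings of polydisks,
\textit{Invent. Math.} \textbf{172} (2008), 477--489.

\bibitem{hz94}
H.~Hofer and E.~Zehnder,
\textit{Symplectic Invariants and Hamiltonian Dynamics},
Birkh\"auser, Basel (1994).

\bibitem{lu06}
G.~Lu,
Gromov-Witten invariants and pseudo symplectic capacities,
\textit{Israel J. Math.} \textbf{156} (2006), 1--63.

\bibitem{msch05}
L.~Macarini and F.~Schlenk,
A refinement of the Hofer-Zehnder theorem on the existence of closed
characteristics near a hypersurface,
\textit{Bull. London Math. Soc.} \textbf{37} (2005), 297--300.

\bibitem{mos65}
J.~Moser,
On the volume elements on a manifold,
\textit{Trans. Amer. Math. Soc.} \textbf{120} (1965), 286--294.

\bibitem{sch06}
F.~Schlenk,
Applications of Hofer's geometry to Hamiltonian dynamics,
\textit{Comment. Math. Helv.} \textbf{81} (2006), 105--121.

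\bibitem{str90}
M.~Struwe,
Existence of periodic solutions of Hamiltonian systems on almost every energy
surface,
\textit{Bol. Soc. Brasil. Mat. (N.S.)} \textbf{20} (1990), 49--58.

\bibitem{wan19}
Q.~Wang,
Relative periodic solutions of the $N$-vortex problem via the variational
method,
\textit{Arch. Ration. Mech. Anal.} \textbf{231} (2019), 1401--1425.

\bibitem{wan21}
Q.~Wang,
The $N$-vortex problem on a Riemann sphere,
\textit{Comm. Math. Phys.} \textbf{385} (2021), 565--593.

\bibitem{zeh87}
E.~Zehnder,
Remarks on periodic solutions on hypersurfaces,
in: \textit{Periodic Solutions of Hamiltonian Systems and Related Topics},
Reidel, Dordrecht (1987), 267--279.

\end{thebibliography}

\end{document}
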